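# Perfect Morse functions on knot surgery manifolds, elliptic surfaces and fiber sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the knot surgery manifold $E(n)_K$ has a handle decomposition without 1- and 3-handles whenever $K$ has bridge number at most $6n-1$. For every knot, fibered or not, this answers Kirby's Problem 4.18 for all but finitely many $n$. The same conclusion holds for the elliptic surfaces $E(n)_{p,q}$ with $\min(p,q)\le 5$ and arbitrary $n$. We also prove a general stable theorem: any closed 4-manifold containing a square-zero torus with simply connected complement has such a decomposition after fiber sum with $E(n)$, for all large $n$. The analogous statement holds in every fiber genus.

## 1. Introduction

Manifolds are smooth, compact and oriented. Call a closed 4-manifold **perfect** if it has a handle decomposition with one 0-handle, some 2-handles and one 4-handle. Problem 4.18 of Kirby's list [Ki] asks whether every closed simply connected 4-manifold is perfect, or at least has a decomposition without 1-handles.

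The standard test cases are the elliptic surfaces $E(n)_{p,q}$, with $p,q\ge2$ coprime, and the Fintushel–Stern manifolds $E(n)_K$ [FS]. Harer, Kas and Kirby [HKK] conjectured that $E(1)_{2,3}$ is not perfect. Gompf [G] suggested the same for every $E(n)_{p,q}$.

### Previous results

The following manifolds are known to be perfect.

- $E(1)_{2,3}$ and one infinite family of manifolds $E(1)_K$ (Akbulut [A1, A2]).
- $E(n)_K$ for the torus knots $T(2,2h+1)$, and hence $E(1)_{2,2h+1}$ (Monden–Yabuguchi [MY]).
- $E(n)_K$ for fibered 2-bridge knots and for the 3-bridge Stallings knots (Lee–Yun [LY]).
- Certain fiber sums of Lefschetz fibrations, realizing every signature (Baykur [B]).

More is known if one only removes 1-handles. Write $b(K)$ for the bridge number. Extending work of Yasui [Y], Tange [T] removed the 1-handles from $E(n)_K$ when $b(K)\le 9n$, from $E(1)_{p,q}$ when $\min(p,q)\le9$, and from $E(n)_{p,q}$ when $\min(p,q)\le4$. He asked about $E(1)_{10,11}$ [T, Question 1.5]. Kusuda [Ku] treated $(p,q)=(5,6),(6,7),(7,8),(8,9)$ for $n\ge4,5,9,24$ respectively.

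### New results

Let $N(n)$ be the complement in $E(n)$ of an open neighborhood of a regular fiber. Let $L=K_1\cup\dots\cup K_k\subset S^3$ be a link with exterior $M$. The link surgery manifold is
$$E(n_1,\dots,n_k;L)=(S^1\times M)\cup N(n_1)\cup\dots\cup N(n_k).$$
Here $\partial N(n_j)$ is glued to the $j$-th boundary component by any orientation-reversing diffeomorphism that takes the elliptic fibers to the tori $S^1\times(\text{meridian of }K_j)$. For $k=1$ this includes $E(n)_K$.

**Theorem A.** *Suppose $L$ has a bridge presentation in which $K_j$ has $b_j$ bridges, and let $X=E(n_1,\dots,n_k;L)$.*

*(a) If $b_j\le 6n_j$ for all $j$, with strict inequality for some $j$, then $X$ is perfect.*

*(b) If $b_j\le 12n_j$ for all $j$, with strict inequality for some $j$, then $X$ has a handle decomposition without 1-handles.*

**Corollary 1.** *For any knot $K$, the manifold $E(n)_K$ is perfect if $b(K)\le 6n-1$. It has a decomposition without 1-handles if $b(K)\le12n-1$.*

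So knots with at most five bridges give perfect manifolds for all $n$, and every knot does so for all $n>b(K)/6$. This contains the main theorems of [MY] and [LY].

**Corollary 2.** *For every $n\ge1$ and all coprime $p,q$, the surface $E(n)_{p,q}$ is perfect if $\min(p,q)\le5$. It has a decomposition without 1-handles if $\min(p,q)\le11$.*

This answers Tange's question. To my knowledge, no $E(n)_{p,q}$ with $n,p,q\ge2$ was previously known to be perfect.

**Corollary 3.** *For every $n\ge 1$ and every knot $K$, there is a knot $K'$ with the same Alexander polynomial such that $E(n)_{K'}$ is perfect.*

By the knot surgery formula [FS], every Seiberg–Witten invariant that occurs among the manifolds $E(n)_K$ therefore occurs for a perfect one.

The second theorem concerns arbitrary 4-manifolds. Let $\Sigma$ be a closed connected surface of positive genus, and let $\Sigma\times D^2\subset X$ be an embedding in a closed connected 4-manifold. Let $R\to S^2$ be a Lefschetz fibration with fiber $\Sigma$, and let $R^\circ$ be the complement of a fiber neighborhood. Fix a trivialization $\partial R^\circ\cong\Sigma\times S^1$. Define $X\#_\Sigma nR$ by replacing $\Sigma\times D_i$ with $R^\circ$, for $n$ disjoint disks $D_i\subset D^2$.

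**Theorem B.** *Suppose that $\pi_1(X\setminus\Sigma)$ is normally generated by the loops on a parallel copy $\Sigma\times\{pt\}$, and that the vanishing cycles of $R$ normally generate $\pi_1(\Sigma)$. Then $X\#_\Sigma nR$ is perfect for all sufficiently large $n$.*

**Corollary 4.**

*(a) If $T$ is a square-zero torus with simply connected complement in a closed 4-manifold $X$, then $X\#_TE(n)$ is perfect for all large $n$.*

*(b) If $R\to S^2$ is a simply connected Lefschetz fibration of positive genus with a section, then its $n$-fold untwisted fiber sum is perfect for all large $n$.*

In Theorem B, $X$ need not have any fibration or symplectic structure. Unlike connected sum with $S^2\times S^2$, this stabilization keeps $X$ symplectic when $\Sigma$ is a symplectic surface.

These results do not settle Problem 4.18 in general. They also leave open $E(n)_K$ for fixed $n$ and large $b(K)$, and $E(n)_{p,q}$ when both multiplicities are large.

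### Method and credit

Cutting a fibration into two halves and removing the 1-handles of each is the strategy of [B, MY, LY]. Using vanishing cycles against the generators of a bridge presentation follows [T].

For Theorem A we cut along a bridge sphere instead, so no fibration of the knot is needed. The region between the two halves contains new 1- and 3-handles. Its 3-handles cancel against 2-handles of the *lower* half, and its 1-handles against 2-handles of the *upper* half. This leaves all the vanishing cycles available for the halves themselves.

Theorem B uses a handle-slide version of Norman's trick [N], carried out in the complement of a fiber. All cancellations below are geometric: we count actual intersections with belt spheres.

## 2. Preliminaries

We round corners without comment, and refer to [GS] for handle calculus and Lefschetz fibrations. Two consecutive handles can be interchanged if the attaching sphere of the later one misses the belt sphere of the earlier one. A circle *runs once over* a 1-handle if it meets the belt sphere transversely in exactly one point.

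**Lemma 2.1.** *Attach 1-handles $h_1,\dots,h_r$ to a 4-manifold $W$, and then attach 2-handles along disjoint circles $c_1,\dots,c_r$ with arbitrary framings. Suppose that $c_i$ runs once over $h_i$ and misses the belt sphere of $h_j$ for $j>i$. Then all these handles cancel, and the result is diffeomorphic to $W$.*

*Proof.* The handles can be attached in the order $h_1,c_1,h_2,c_2,\dots$, and each pair $(h_i,c_i)$ is then a cancelling pair. ∎

We use the following standard description of a Lefschetz fibration [GS, §8.2].

**(LF)** Consider a Lefschetz fibration over a disk $P$, identified with $F\times J$ over an arc $J\subset\partial P$. Choose disjoint paths from points $t_1,\dots,t_r\in J$ to the critical values. Let $v_1,\dots,v_r\subset F$ be any representatives of their vanishing cycles. The total space is obtained from the collar $F\times J\times[0,1]$ by attaching 2-handles along the circles $v_l\times\{t_l\}\times\{1\}$, with framing $-1$ relative to the fiber. These surgeries reglue the fibers of $F\times J\times\{1\}$ by Dehn twists supported near the $v_l$. Hence, if $z\in F$ lies on no $v_l$, the arc $\{z\}\times J\times\{1\}$ becomes a section over the complementary arc of $\partial P$.

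Give $N(n)$ its Lefschetz fibration over a disk $\Delta$, with $12n$ nodal fibers. The boundary monodromy is trivial, so isotopy classes of curves on the boundary fibers are canonically identified.

**Lemma 2.2.** *Let $u,v$ be curves on a boundary fiber of $N(n)$ that meet transversely in one point. There are $12n$ disjoint paths from $\partial\Delta$ to the critical values whose vanishing cycles, in cyclic order, are $u,v,u,v,\dots,u,v$.*

*Proof.* This holds for one pair $(u_0,v_0)$, since $E(n)$ has monodromy factorization $(t_{u_0}t_{v_0})^{6n}$. Changes of the paths realize Hurwitz moves, and these take $(g_1,\dots,g_m)$ to
$$(g_1g_2g_1^{-1},\dots,g_1g_mg_1^{-1},g_1).$$
Up to cyclic order, this is simultaneous conjugation by $g_1$. Any factor can be placed first, and the move is reversible. So we can conjugate by any element of the group generated by $t_{u_0}$ and $t_{v_0}$. That group is $SL_2(\mathbb Z)$, which acts transitively on ordered pairs of unoriented curves meeting once. ∎

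## 3. Proof of Theorem A

Number the components so that the strict inequality holds for $K_1$, and put $b=\sum b_j$. Let $\pi$ denote the fibrations $N(n_j)\to\Delta_j$. The gluing identifies $\partial\Delta_j$ with $K_j$. The fiber over a point of $K_j$ is $S^1\times\mu$, where $\mu$ is the meridian at that point.

The bridge sphere cuts $M$ into the exteriors $H$ and $H'$ of two trivial tangles. It cuts $L$ into lower arcs $J_1,\dots,J_b$ and upper arcs $J'_1,\dots,J'_b$. Number them so that $J_1\subset K_1$ and so that along each component they occur in the order
$$J_i,\ J'_i,\ J_{i+1},\ J'_{i+1},\ \dots,\ J_l,\ J'_l.$$
Call $l$ the *final index* of that component. Over $J_i$ lies $S^1\times A_i$, where $A_i=\mu\times J_i$ is an annulus in $\partial H$.

### Step 1. Cutting the base disks

In the torus $S^1\times\mu$, let $u$ be the graph of a constant map $\mu\to S^1$, and let $v$ be the graph of a diffeomorphism $\mu\to S^1$. These curves meet once, so Lemma 2.2 gives a system of paths in each $\Delta_j$. Slide their endpoints along $\partial\Delta_j$, preserving the cyclic order, to arrange the following.

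- In case (a), every $J_i$ and every $J'_i$ receives at least one path, and $J_1$ and $J'_1$ each receive at least two. This is possible because $2b_j\le12n_j$ and $2b_1+2\le12n_1$.
- In case (b), every $J_i$ receives at least one path, and $J_1$ receives at least two. This is possible because $b_j\le12n_j$ and $b_1+1\le12n_1$.

An arc that receives at least two paths receives both a vanishing cycle $u$ and a vanishing cycle $v$.

Let $P_i$ be a thin disk in the base that contains $J_i$ and the paths ending on it, and meets the boundary of the base exactly in $J_i$. Let $\alpha_i$ be the other arc of $\partial P_i$.

For each nonfinal $i$, join $\alpha_i$ to $\alpha_{i+1}$ by a band $Q_i$ that runs alongside $J'_i$ and the paths ending on $J'_i$. It cuts off a disk $P'_i$ containing $J'_i$ and those paths. Take the bands pairwise disjoint and disjoint from all the paths. What remains of $\Delta_j$ is a disk $P'_l$, where $l$ is the final index; it contains $J'_l$ and its paths. For every $i$, let $\alpha'_i$ be the arc of $\partial P'_i$ complementary to $J'_i$. Then:

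$$\text{the ends of }Q_i\text{ lie on }\alpha_i\text{ and }\alpha_{i+1},\qquad\text{the sides of }Q_i\text{ lie on }\alpha'_i\text{ and }\alpha'_l. \tag{1}$$

Define
$$Z=(S^1\times H)\cup\bigcup_i\pi^{-1}(P_i),\qquad Z'=(S^1\times H')\cup\bigcup_i\pi^{-1}(P'_i).$$
We have
$$X=Z\ \cup\bigcup_{i\text{ nonfinal}}\pi^{-1}(Q_i)\ \cup\ Z'. \tag{2}$$

### Step 2. The two halves

**Lemma 3.1.** *The manifold $Z$ is obtained from a submanifold $Z_0$ by attaching disjoint 2-handles $\tau_1,\dots,\tau_b$, with the following properties.*

*(i) The belt circle $\beta_i\subset\partial Z$ of $\tau_i$ meets $\pi^{-1}(\alpha_i)$ in a section over $\alpha_i$. It misses $\pi^{-1}(\alpha_m)$ for $m\ne i$.*

*(ii) $Z_0$ consists of one 0-handle and some 2-handles.*

*The same statements hold for $Z'$, with $Z'_0,\tau'_i,\beta'_i,\alpha'_i$, except that in case (b) $Z'_0$ may also have 1-handles.*

*Proof.* The bridge disks of the lower tangle give disjoint properly embedded disks $D_1,\dots,D_b\subset H$ that cut $H$ into a ball $H_0$. We may assume that $D_i\cap A_i=\{x_i\}\times J_i$ for a point $x_i\in\mu$, and that $D_i\cap A_m=\emptyset$ for $m\neq i$. Let $\nu D_i$ be a thin neighborhood of $D_i$, meeting $A_i$ in $\delta_i\times J_i$ for a short arc $\delta_i\subset\mu$ around $x_i$.

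Write $S^1=I_0\cup I_1$ as a union of two arcs, and let $\theta$ be the midpoint of $I_1$. The product handle decomposition of $S^1\times H$ consists of:

- the 0-handle $I_0\times H_0$;
- the 1-handles $h_0=I_1\times H_0$ and $h_i=I_0\times\nu D_i$ for $1\le i\le b$;
- the 2-handles $\tau_i=I_1\times\nu D_i$, with belt circles $\beta_i=\{\theta\}\times\partial D_i$.

By (LF), $Z$ is obtained from $S^1\times H$ by attaching 2-handles along vanishing cycles in distinct fibers of the regions $S^1\times A_i$. Represent each vanishing cycle over $J_i$ as the graph of a map $f\colon\mu\to S^1$ with $f(\delta_i)\subset\operatorname{int}I_0$. Take $f$ constant for a cycle of type $u$, and take $f$ a diffeomorphism for a cycle of type $v$.

Such a graph misses every $\tau_m$, so the handles $\tau_m$ can be attached last. Let $Z_0$ be the union of the other handles.

The circle $\beta_i$ meets $S^1\times A_i$ in $\{(\theta,x_i)\}\times J_i$ and misses the other regions $S^1\times A_m$. The point $(\theta,x_i)$ lies on none of the graphs over $J_i$. So (LF) gives (i).

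A graph over $J_i$ runs once over $h_i$ and misses $h_m$ for $m\ne0,i$. It misses $h_0$ if it has type $u$, and runs once over $h_0$ if it has type $v$. Order the 1-handles as
$$h_1,\ h_0,\ h_2,\ \dots,\ h_b.$$
Pair them, in this order, with a cycle of type $u$ over $J_1$, a cycle of type $v$ over $J_1$, and one cycle of either type over each of $J_2,\dots,J_b$. Lemma 2.1 cancels all the 1-handles, which proves (ii).

The argument for $Z'$ is identical. In case (b) we omit the last cancellation. ∎

After a small isotopy of the decomposition of $Z'$, the circles $\beta'_m$ miss the circles $\beta_i$ in the 3-manifold $\partial Z\cap\partial Z'$. Property (i) is preserved by a small isotopy.

### Step 3. Handles over the bands

Fix a band $Q=Q_i$. It contains no critical values, so $\pi^{-1}(Q)$ is a torus bundle over a square. By Lemma 3.1(i), the circles $\beta_m$ define a section $\sigma$ over the two ends of $Q$, and the circles $\beta'_m$ define a section $\sigma'$ over its two sides. These sections take different values at each corner.

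There is a trivialization $\pi^{-1}(Q)=T^2\times Q$ in which $\sigma$ and $\sigma'$ are distinct constants $z$ and $z'$. To see this, extend $\sigma$ over $Q$, choosing the extension generically so that it misses $\sigma'$ over the sides. Trivialize so that $\sigma\equiv z$. Now $\sigma'$ is a map from two disjoint arcs of $\partial Q$ to the connected space $T^2\setminus\{z\}$, so it extends over $Q$. Since $Q$ is contractible, a further change of trivialization fixing $z$ makes $\sigma'$ constant.

Choose a handle decomposition of $T^2$ with a 0-handle $e_0$ centered at $z'$, two 1-handles, and a 2-handle $e_2$ centered at $z$. The piece $T^2\times Q_i$ is attached to $Z$ along the ends of $Q_i$. It therefore consists of
$$\text{a 1-handle }\xi_i=e_0\times Q_i,\qquad\text{two 2-handles},\qquad\text{a 3-handle }\eta_i=e_2\times Q_i.$$
Call these two 2-handles *middle handles*. Seen from $Z'$, the piece is attached along the sides of $Q_i$, and $\eta_i$ is a 1-handle.

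### Step 4. Cancellation

By (2), $X$ is built in the order
$$Z_0,\quad\{\tau_i\},\quad\{\xi_i\},\quad\{\text{middle handles}\},\quad\{\eta_i\},\quad\{\tau'_i\},\quad Z'_0.$$
The last two entries are turned upside down. In particular, $\tau'_i$ is a 2-handle with attaching circle $\beta'_i$.

By Step 3, the circles $\beta'_m$ meet the pieces $T^2\times Q_i$ only in the handles $\xi_i$. The circles $\beta_m$ meet these pieces only in the handles $\eta_i$. The two families of circles are disjoint. We may therefore change the order to
$$Z_0,\quad\{\xi_i\},\quad\{\tau'_i\},\quad\{\text{middle handles}\},\quad\{\tau_i\},\quad\{\eta_i\},\quad Z'_0.$$

The belt sphere of $\xi_i$ is $\partial(e_0\times\gamma)$, where $\gamma$ is an arc across $Q_i$ joining its two sides. So $\beta'_m$ meets this sphere transversely, once for each side of $Q_i$ that lies on $\alpha'_m$. By (1), if $i$ is nonfinal, then $\beta'_i$ runs once over $\xi_i$ and misses every other $\xi_m$. By Lemma 2.1, the handles $\tau'_i$ with $i$ nonfinal cancel all the $\xi_i$.

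Now read the decomposition from the other end. The $\eta_i$ are 1-handles attached to $Z'_0$, and the $\tau_i$ are 2-handles attached along the $\beta_i$. The circle $\beta_m$ runs over $\eta_i$ once for each end of $Q_i$ that lies on $\alpha_m$. By (1), if $i$ is nonfinal, then $\beta_i$ runs once over $\eta_i$ and misses every $\eta_m$ with $m>i$. By Lemma 2.1, the handles $\tau_i$ with $i$ nonfinal cancel all the $\eta_i$.

The two cancellations take place on opposite sides of the middle handles, so they do not interfere. Hence
$$X=Z_0\cup(\text{2-handles})\cup Z'_0.$$
In case (a), each of $Z_0$ and $Z'_0$ is a 4-ball with 2-handles attached, so $X$ is perfect. In case (b), the 1-handles of $Z'_0$ become 3-handles of $X$, and $X$ has no 1-handles. ∎

As a check, take $k=1$ in case (a). The remaining 2-handles are $12n-2(b+1)$ vanishing cycle handles, $2(b-1)$ middle handles, and $\tau_b,\tau'_b$. The total is $12n-2$, the second Betti number of $E(n)_K$.

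## 4. Proofs of Corollaries 1–3

Corollary 1 is the case $k=1$ of Theorem A.

*Proof of Corollary 2.* We use two standard facts [GS, §8.3].

1. The result of two logarithmic transformations on regular fibers of $E(n)$ depends, up to diffeomorphism, only on their multiplicities.
2. Every orientation-preserving diffeomorphism of $\partial N(1)=T^3$ extends over $N(1)$.

Assume $p\le q$. The circle action $t\cdot(z,w)=(t^pz,t^qw)$ gives a Seifert fibration of $S^3$ with exceptional fibers of multiplicities $p$ and $q$. Taking the product with $S^1$ exhibits $S^1\times S^3$ as the result of logarithmic transformations of multiplicities $p$ and $q$ on $T^2\times S^2$.

Fiber sum $S^1\times S^3$ with $n$ copies of $E(1)$ along regular fibers. By fact 1, the result is $E(n)_{p,q}$. It is the union of $S^1\times M$ with $n$ copies of $N(1)$, where $M$ is the exterior of a link $L$ of $n$ regular orbits. By fact 2, the gluing maps of the copies of $N(1)$ can be changed freely. Therefore
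$$E(n)_{p,q}\cong E(1,\dots,1;L).$$

The link $L$ is a closed braid about the axis $\{z=0\}$, and each component has $p$ strands. So $L$ has a bridge presentation with $b_j=p$ for all $j$. Theorem A(a) applies if $p\le5$, and Theorem A(b) applies if $p\le11$. ∎

*Proof of Corollary 3.* Fujii [F] proved that every Alexander polynomial of a knot is realized by a knot of bridge number 3. Since $3\le6n-1$, Corollary 1 applies to that knot. ∎

## 5. Proof of Theorem B

### 5.1. Trading 1-handles using Hopf links

Let $Y$ be a connected 3-manifold, possibly with boundary. Attach 1-handles $h_1,\dots,h_g$ to $Y\times[0,1]$ along the interior of $Y\times\{1\}$, and let $Y_1$ be the new upper boundary. For a framed link $\Lambda$ in the interior of $Y_1$, let $W(\Lambda)$ be the result of then attaching 2-handles along $\Lambda$.

**Lemma 5.1.** *Suppose $\pi_1(Y)\to\pi_1(W(\Lambda))$ is onto. There is an integer $r$ with the following property. Let $\Lambda^+\subset Y_1$ be any framed link that contains $\Lambda$ together with $r$ Hopf links, which lie in pairwise disjoint balls disjoint from $\Lambda$. Then $W(\Lambda^+)$ is obtained from $Y\times[0,1]$ by attaching 2-handles only.*

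The framings of the Hopf links are arbitrary, and the remaining components of $\Lambda^+$ may enter the balls.

*Proof.* A handle slide within a sublink can be performed in the whole link, because its band can be chosen to miss the other components. An isotopy of a sublink extends to an ambient isotopy. It therefore suffices to produce, from $\Lambda$ and the Hopf links alone, $g$ attaching circles that cancel the 1-handles.

Choose disjoint circles $c_1,\dots,c_g\subset Y_1$ such that $c_i$ runs once over $h_i$ and misses the other 1-handles. By the surjectivity hypothesis, we can modify each $c_i$ by a loop in $Y$ so that it is null-homotopic in $W(\Lambda)$. The kernel of $\pi_1(Y_1)\to\pi_1(W(\Lambda))$ is normally generated by the components of $\Lambda$. So each $c_i$ is homotopic in $Y_1$ to a product of conjugates of these components and their inverses.

Take one component from each of $g$ Hopf links. These form an unlink split from $\Lambda$. Slide them over $\Lambda$ according to the products just described. We obtain a link $\Gamma$ that is homotopic, component by component, to $c_1\cup\dots\cup c_g$. The two links differ by isotopies and some number $m$ of crossing changes. All these choices can be made without reference to the rest of $\Lambda^+$.

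Each crossing change can be realized using one further Hopf link. Shrink its ball and move it next to the crossing, in the complement of the current link $\Gamma$. Slide one strand over each of its two components. The framed parallels of those components form a Hopf link, whatever the framings are. So the two slides band-sum the strands with a Hopf link. This inserts a clasp, of either sign according to the choice of bands, and so changes the crossing. The Hopf link just used is ignored from then on.

With $r=g+m$, we obtain $c_1,\dots,c_g$ as attaching circles. They cancel the 1-handles by Lemma 2.1. ∎

### 5.2. Blocks

Let $I=[0,1]$. A *block* is a connected 4-manifold $V$ with an oriented identification $\partial V=\Sigma\times\partial(I\times I)$. We regard it as a cobordism from its bottom $\Sigma\times I\times\{0\}$ to its top $\Sigma\times I\times\{1\}$, with product sides. It has a relative handle decomposition with handles of index 1, 2 and 3, all disjoint from the sides.

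The product $VV'$ of two blocks is obtained by placing them side by side. Relative handle decompositions of $V$ and $V'$ together give one of $VV'$.

Regard $E=R^\circ$ as a block. By (LF), it is built from 2-handles only, starting from either its bottom or its top. The hypothesis on the vanishing cycles says that $\pi_1(E)=1$.

**Lemma 5.2.** *Relative to either its bottom or its top, $E^{3r}$ has a decomposition with 2-handles only whose attaching link contains $r$ Hopf links in pairwise disjoint balls.*

*Proof.* Choose the same vanishing cycle $c$ in each of the $3r$ copies of $E$. Hurwitz moves bring these factors to the front of the monodromy factorization unchanged, conjugating only the other factors. So there are $3r$ consecutive 2-handles attached along parallel copies of $c$, each with framing $-1$ relative to the fiber. Group them into triples lying in disjoint solid tori.

Consider a triple $c_1,c_2,c_3$. Sliding $c_3$ over $c_2$ turns $c_3$ into a $(-2)$-framed meridian of $c_2$. Sliding $c_2$ over $c_1$ then turns $c_2$ into a $(-2)$-framed meridian of $c_1$, and $c_3$ remains a meridian of $c_2$. Now $c_2\cup c_3$ is a Hopf link in a ball inside the solid torus. ∎

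### 5.3. Completion of the proof

Regard $V=X\setminus(\Sigma\times\operatorname{int}D^2)$ as a block. Since $\pi_1(E)=1$, van Kampen's theorem and the hypothesis on $X$ give
$$\pi_1(VE^m)=\pi_1(V)/\langle\!\langle\pi_1(\Sigma)\rangle\!\rangle=1\qquad\text{for all }m\ge1.$$

**Removing relative 1-handles.** Choose a relative decomposition of $VE$ with handles of index 1, 2 and 3. Apply Lemma 5.1 to its 1- and 2-handles, with $Y=\Sigma\times I$, and call the resulting integer $r_1$. Placing $E^{3r_1}$ beside $VE$ adds a collar to the level $Y_1$. By Lemma 5.2, it also adds $r_1$ Hopf links, in balls inside that collar and hence disjoint from the old attaching link. So
$$V_1=VE^{1+3r_1}$$
has a relative decomposition with only 2- and 3-handles.

**Removing relative 3-handles.** Seen from its top, $V_1$ has only 1- and 2-handles, and it is simply connected. Apply Lemmas 5.1 and 5.2 from the top. For some $r_2$, the block
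$$V_2=V_1E^{3r_2}$$
is built from 2-handles only. The same then holds for $V_2E^l$, for every $l\ge0$.

**The two caps.** As a manifold, $E$ is $\Sigma\times D^2$ with 2-handles attached. So it is simply connected and has an absolute decomposition with one 0-handle, some 1-handles and some 2-handles. Apply Lemma 5.1 to this decomposition, with $Y=S^3$, and call the resulting integer $r_3$.

The manifold $C=E^{1+3r_3}$ is obtained by attaching the Lefschetz handles of $E^{3r_3}$ in further fibers of $\Sigma\times\partial D^2$. Choose all the vanishing cycles to miss the 2-cell of $\Sigma$. The Hopf links of Lemma 5.2 then lie in the boundary of the 0- and 1-handles, in balls disjoint from the attaching link of $E$. Hence $C$ is a 4-ball with 2-handles attached.

**Assembly.** The manifold $X\#_\Sigma nR$ is obtained from $\Sigma\times S^2$ by replacing the parts over $n+1$ disjoint disks with $V$ and $n$ copies of $E$. Moving these disks by an isotopy of $S^2$ does not change the result.

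Suppose $n=3+3r_1+3r_2+6r_3+l$ with $l\ge0$. Divide $S^2$ into two polar disks and an annulus. Put $1+3r_3$ copies of $E$ over each polar disk, so that each polar piece is a copy of $C$. Put the block $V_2E^l$ over a rectangle that joins the two boundary circles of the annulus.

The part over the annulus is then a cobordism from $\Sigma\times S^1$ to itself built from 2-handles only. Thus
$$X\#_\Sigma nR=C\cup(\text{2-handles})\cup C.$$
Turning the second copy of $C$ upside down shows that this manifold is perfect. ∎

*Proof of Corollary 4.* For (a), take $R=E(1)$, whose $n$-fold fiber sum is $E(n)$.

For (b), the existence of a section implies that $\pi_1(R)$ is the quotient of $\pi_1(\Sigma)$ by the normal closure of the vanishing cycles. That quotient is also $\pi_1(R^\circ)$. So both hypotheses of Theorem B hold with $X=R$. ∎

## References

[A1] S. Akbulut, *The Dolgachev surface. Disproving the Harer–Kas–Kirby conjecture*, Comment. Math. Helv. 87 (2012), 187–241.

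[A2] S. Akbulut, *An infinite family of exotic Dolgachev surfaces without 1- and 3-handles*, J. Gökova Geom. Topol. 3 (2009), 22–43.

[B] R. İ. Baykur, *On four-manifolds without 1- and 3-handles*, Proc. Amer. Math. Soc. 153 (2025), 2681–2685.

[FS] R. Fintushel and R. Stern, *Knots, links, and 4-manifolds*, Invent. Math. 134 (1998), 363–400.

[F] H. Fujii, *Geometric indices and the Alexander polynomial of a knot*, Proc. Amer. Math. Soc. 124 (1996), 2923–2933.

[G] R. Gompf, *Nuclei of elliptic surfaces*, Topology 30 (1991), 479–511.

[GS] R. Gompf and A. Stipsicz, *4-Manifolds and Kirby Calculus*, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

[HKK] J. Harer, A. Kas and R. Kirby, *Handlebody decompositions of complex surfaces*, Mem. Amer. Math. Soc. 62 (1986), no. 350.

[Ki] R. Kirby (ed.), *Problems in low-dimensional topology*, in Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

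[Ku] D. Kusuda, *On elliptic surfaces which have no 1-handles*, arXiv:2410.16900.

[LY] J. A. Lee and K.-H. Yun, *Knot surgery 4-manifolds $E(n)_K$ without 1- and 3-handles*, arXiv:2601.11211.

[MY] N. Monden and R. Yabuguchi, *Knot surgered elliptic surfaces for a $(2,2h+1)$-torus knot*, arXiv:2503.06102.

[N] R. A. Norman, *Dehn's lemma for certain 4-manifolds*, Invent. Math. 7 (1969), 143–147.

[T] M. Tange, *Exotic elliptic surfaces without 1-handles*, arXiv:2501.03935.

[Y] K. Yasui, *Elliptic surfaces without 1-handles*, J. Topol. 1 (2008), 857–878.
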